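\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bp}{\operatorname{bp}}
\newcommand{\cw}{\chi'_w}
\newcommand{\half}{\tfrac12}

\title[Multirate Clos networks with two input switches]{The rearrangeability of multirate Clos networks with two input switches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\lfloor (4n+1)/3\rfloor$ middle switches make a symmetric Clos network with two input switches, each having $n$ inputs, multirate rearrangeable. This settles the conjecture of Ngo and Vu that the minimum number is $\lfloor 3n/2\rfloor$: it holds for $n=2,3,5$ and fails for every other $n\ge 2$. We also show that their lower bound $\lceil 5n/4\rceil$ is exceeded for infinitely many $n$, and that $5/4$ is the correct leading constant when one input--output pair carries no traffic.
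\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a finite bipartite multigraph whose edges carry weights in $(0,1]$. A coloring of the edges is called \emph{proper} if, at every vertex, the edges of any one color have total weight at most $1$. We write $\cw(G)$ for the least number of colors in a proper coloring, and $\bp(G)$ for the least $n$ such that the weights at each vertex can be packed into $n$ bins of capacity $1$. Clearly $\cw(G)\ge \bp(G)$. When all weights are $1$, equality holds by K\H{o}nig's theorem.

Let $m(n,r)$ be the maximum of $\cw(G)$ over all $G$ with $r$ vertices on each side and $\bp(G)\le n$. The basic question about weighted edge colorings is the following.

\begin{problem}\label{prob: main}
Determine $m(n,r)$.
\end{problem}

The question comes from switching theory (cf.\ \cite{Clos53,MT89,CG07}). The Clos network $C(n,m,r)$ has $r$ input switches with $n$ inputs each, $r$ output switches with $n$ outputs each, and $m$ middle switches. Every middle switch is linked once to every input and output switch, and all links have capacity $1$. A request of rate $w$ is an edge of weight $w$ from an input switch to an output switch, and routing it through a middle switch amounts to giving it a color. The network is \emph{multirate rearrangeable} if every set of requests that respects the capacities of the inputs and outputs can be routed. This happens exactly when $m\ge m(n,r)$.

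Chung and Ross \cite{CR91} conjectured that $m(n,r)\le 2n-1$. After \cite{DGHK98,CG07,FS08}, Khan and Singh \cite{KS15} obtained $m(n,r)\le\lceil 2.2223n\rceil$. Recently, Gajjala and Khan \cite{GK26} proved $m(n,r)\le (1.62+o(1))n$. They also found examples with $\cw=\frac43\bp$, which have more than two vertices on a side.

Since $m(n,1)=n$, the first nontrivial case of Problem \ref{prob: main} is $r=2$. Improving the lower bound $11n/9$ of \cite{DGHK98}, Ngo and Vu \cite{NV03} showed that
\begin{equation}\label{eq: NV}
\left\lceil \frac{5n}{4}\right\rceil\le m(n,2)\le \left\lceil \frac{3n}{2}\right\rceil \qquad (n\ge 2).
\end{equation}
To our knowledge, neither bound has been improved since. They also treated the smallest cases, and proposed the following.

\begin{conjecture}[\cite{NV03}]\label{conj: NV}
For every $n\ge 2$, we have $m(n,2)=\lfloor 3n/2\rfloor$.
\end{conjecture}

Our main result lowers the leading constant of the upper bound to $4/3$.

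\begin{theorem}\label{thm: upper}
For every $n\ge 2$, we have
\[m(n,2)\le \left\lfloor \frac{4n+1}{3}\right\rfloor .\]
\end{theorem}

This bound equals $\lfloor 3n/2\rfloor$ for $n=2,3,5$, and is smaller for all other $n\ge2$. Comparing it with the lower bound in \eqref{eq: NV}, we can decide Conjecture \ref{conj: NV} for each $n$.

\begin{corollary}
Let $n\ge 2$. Then $m(n,2)=\lfloor 3n/2\rfloor$ if and only if $n\in\{2,3,5\}$. Moreover, $m(n,2)=\lceil 5n/4\rceil$ for $n\in\{2,3,4,5,6,7,9,10,13\}$. \qed
\end{corollary}

Theorem \ref{thm: upper} also gives the case $r=2$ of the inequality $m(n,r)\le\lfloor 2n(1-2^{-r})\rfloor$, which is likewise conjectured in \cite{NV03}.

The values in the corollary suggest that the lower bound in \eqref{eq: NV} might always be exact. There is an arithmetic obstruction to this.

\begin{theorem}\label{thm: lower}
Let $n=456+4060k$ for an integer $k\ge 0$. Then $m(n,2)\ge \frac{5n}{4}+1$.
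\end{theorem}

In these examples, one of the four input--output pairs is joined by no edge. For such graphs we determine the leading constant.

\begin{theorem}\label{thm: path}
Let $G$ have two vertices on each side, with $\bp(G)\le n$. Suppose that some two vertices on opposite sides are not adjacent. Then
\[\cw(G)\le \left\lceil \frac{5n}{4}\right\rceil+10\,\lceil n^{1/3}\rceil^2 .\]
\end{theorem}

We do not determine the leading constant of $m(n,2)$ itself, which now lies between $5/4$ and $4/3$; see Section \ref{sec: open}.

\section{Preliminaries}
This section translates colorings into packings. From now on, $G$ has vertices $u_1,u_2$ on one side and $v_1,v_2$ on the other. Let $X_1,X_2,Y_1,Y_2$ be the multisets of weights of the edges $u_1v_1$, $u_2v_2$, $u_1v_2$, $u_2v_1$ respectively. The four unions $X_i\cup Y_j$ are exactly the multisets of weights at the four vertices. Thus $\bp(G)\le n$ means that each $X_i\cup Y_j$ can be packed into $n$ unit bins.

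\begin{definition}
A \emph{profile} of length $m$ is a list $H=(h_1,\dots,h_m)$ of numbers in $[0,1]$, considered up to order. We put $1-H=(1-h_1,\dots,1-h_m)$. A multiset of weights \emph{fits} $H$ if it can be divided into $m$ parts, possibly empty, such that the $k$-th part has weight at most $h_k$.
\end{definition}

We write $C\le H$ if the entries of $C$ can be assigned to distinct entries of $H$ that are at least as large. Equivalently, for each $k$ up to the length of $C$, the $k$-th largest entry of $H$ exists and is at least the $k$-th largest entry of $C$. A multiset that fits $C$ then fits $H$.

For profiles $H,H'$ of the same length, let $H\wedge H'$ be obtained by sorting both decreasingly and taking termwise minima. We shall use two immediate facts.
\begin{itemize}
\item If $C\le H$ and $C\le H'$, then $C\le H\wedge H'$.
\item A multiset that fits $1-H$ also fits $1-(H\wedge H')$.
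\end{itemize}

\begin{lemma}\label{lem: profile}
We have $\cw(G)\le m$ if and only if there is a profile $H$ of length $m$ such that $Y_1$ and $Y_2$ each fit $H$, while $X_1$ and $X_2$ each fit $1-H$.
\end{lemma}
\begin{proof}
Given $H$, give color $k$ to the $k$-th part of each of the four multisets. Conversely, given a proper coloring, let $h_k$ be the larger of the weights of color $k$ in $Y_1$ and in $Y_2$. Each $X_i$ meets each $Y_j$ at a vertex, so color $k$ has weight at most $1-h_k$ in $X_i$.
\end{proof}

Both this condition and the condition $\bp(G)\le n$ are unchanged if we exchange $X_1$ with $X_2$, or $Y_1$ with $Y_2$, or the pair $(X_1,X_2)$ with the pair $(Y_1,Y_2)$.

\begin{lemma}\label{lem: pad}
For every $n\ge1$, we have $m(n,2)\le m(n+1,2)-1$.
\end{lemma}
\begin{proof}
Let $\bp(G)\le n$, and add a weight $1$ to each of $X_1$ and $X_2$. Every vertex now needs at most $n+1$ bins, so Lemma \ref{lem: profile} gives a profile $H$ of length $m(n+1,2)$ for the new graph. Each added weight forms a part by itself, at an entry $h_k=0$. After exchanging two parts of $X_2$, we may assume that this is the same entry for both. The corresponding parts of $Y_1,Y_2$ are empty, so deleting the entry leaves a profile for $G$.
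\end{proof}

\section{A Selection Lemma}
In a real matrix, the minimum of any column is at most the maximum of any row. We need a version of this for a relation that may have cycles. For a $2\times 2$ array, it turns out that transitivity can be dropped.

\begin{lemma}\label{lem: select}
Let $\preceq$ be a reflexive relation on the four cells of a $2\times 2$ array, such that $P\preceq Q$ or $Q\preceq P$ for any two cells $P,Q$. Then one can choose a cell $Q_i$ in each row $i$ and a cell $P_j$ in each column $j$ such that
\[P_j\preceq Q_i\quad\text{for all } i,j\in\{1,2\}.\]
\end{lemma}
\begin{proof}
Draw an arrow $P\to Q$ whenever $P\preceq Q$ fails. There are no loops and no cycles of length two. Say that a choice $(Q_1,Q_2)$ \emph{blocks} a column if both cells of that column send an arrow into $\{Q_1,Q_2\}$. Suppose that the lemma is false, so that every choice blocks a column. Name the cells
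\[\begin{pmatrix} A& B\\ A'& B'\end{pmatrix}.\]

The choice $(A,A')$ cannot block the first column, so it blocks the second. Similarly, $(B,B')$ blocks the first. Hence every cell sends an arrow into the other column, and these arrows contain a cycle, necessarily of length four. After exchanging the columns if needed, it is
\[A\to B\to A'\to B'\to A.\]

Consider the choice $(A,B')$. There is no arrow from $A$ to $B'$, so the blocked column is the second one. There is no arrow from $B$ to $A$, and hence $B\to B'$.

Now consider the choice $(B,A')$. There is no arrow from $A'$ to $B$, so again the second column is blocked. There is no arrow from $B'$ to $A'$, and hence $B'\to B$. This gives a cycle of length two, a contradiction.
\end{proof}

\section{Proof of the Main Theorems}
We begin with Theorem \ref{thm: upper}, which will follow from Propositions \ref{prop: central} and \ref{prop: light row}. The difficulty is that each of the four multisets is packed twice, once at each of its endpoints, and the two packings need not be related. We keep just one packing of each multiset and merge some of its parts in pairs. Lemma \ref{lem: select} tells us which packings to keep.

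By Lemma \ref{lem: pad}, the essential case is $n=3d+1$ with $d\ge1$. Assume that $\bp(G)\le n=3d+1$. For each cell $(i,j)$ of a $2\times2$ array, fix a packing of $X_i\cup Y_j$ into $n$ unit bins, and record the weights of $Y_j$ in these bins as
\[P=(p_1\ge p_2\ge\dots\ge p_n).\]
We use the same letter for a cell and its profile. Thus $Y_j$ fits $P$ for both cells $P$ of column $j$, and $X_i$ fits $1-P$ for both cells $P$ of row $i$. Put
\[a_k=p_k\quad (1\le k\le d),\qquad b_k=p_{d+k},\quad c_k=p_{2d+k}\quad (1\le k\le d+1).\]
The $n$ entries of $P$ are $a_1,\dots,a_d,b_1,\dots,b_d,c_1,\dots,c_{d+1}$, and $b_{d+1}$ is a second name for $c_1$. We refer to a part of $X_i$ or $Y_j$ by the name of its entry. Define
\begin{gather*}
T(P)=\#\{k \mid 1\le k\le 2d+1,\ p_k+p_{k+d}>1\},\\
\tau(P)=\min\{T(P),d\},\qquad s(P)=\max\{T(P)-d,0\}.
\end{gather*}
The sums $p_k+p_{k+d}$ are nonincreasing in $k$, so
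\begin{equation}\label{eq: thresholds}
a_k+b_k>1\iff k\le \tau(P),\qquad b_k+c_k>1\iff k\le s(P).
\end{equation}
In particular,
\begin{equation}\label{eq: halves}
a_k>\half\ \text{ for } k\le\tau(P),\qquad b_k>\half\ \text{ for } k\le s(P).
\end{equation}

Call $P$ \emph{light} if $T(P)\le d$, and \emph{heavy} otherwise. The $k$-th largest entry of $1-P$ is $1-p_{n+1-k}$, so $T(1-P)$ counts the indices $k$ with $p_k+p_{k+d}<1$. Therefore $T(1-P)\le 2d+1-T(P)$, and
\begin{equation}\label{eq: reflect}
\text{if $P$ is heavy, then $1-P$ is light.}
\end{equation}

\begin{proposition}\label{prop: central}
Suppose that each column has a light cell and each row has a heavy cell. Then $\cw(G)\le 4d+1$.
\end{proposition}
\begin{proof}
Let $H$ consist of $2d$ ones, $2d$ zeros and one entry $\half$, so that $H=1-H$. For a light profile we have $b_k+c_k\le1$ for all $k\le d+1$, and in particular $c_{d+1}\le\half$. Merging the parts $b_k$ and $c_k$ for each $k\le d$, we see that a multiset which fits a light profile also fits $H$. This applies to each $Y_j$, and by \eqref{eq: reflect} to each $X_i$. Now use Lemma \ref{lem: profile}.
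\end{proof}

\begin{proposition}\label{prop: light row}
Suppose that both cells of some row are light. Then $\cw(G)\le 4d+1$.
\end{proposition}

For the proof we describe the room that $X_i$ can leave for the other side. Let $R$ be a cell with entries $a'_k,b'_k,c'_k$, put $s'=s(R)$, and let $0\le t\le\tau(R)$. Set
\[
(\rho_1,\dots,\rho_{t+1})=
\begin{cases}
(a'_1,\dots,a'_t,\ c'_1) & \text{if } t<s',\\
(a'_1,\dots,a'_{s'},\ c'_{s'+1},\dots,c'_{t+1}) & \text{if } t\ge s'.
\end{cases}
\]
In both cases $\rho_k\ge c'_k$ for all $k\le t+1$. Let $H_t(R)$ be the profile consisting of
\[d+t \text{ ones},\qquad a'_k,\ b'_k\ \ (t<k\le d),\qquad \rho_1,\dots,\rho_{t+1},\qquad d\text{ zeros}.\]
Its length is $(d+t)+2(d-t)+(t+1)+d=4d+1$.

\begin{lemma}\label{lem: row}
If $R$ lies in row $i$ and $0\le t\le\tau(R)$, then $X_i$ fits $1-H_t(R)$.
\end{lemma}
\begin{proof}
Start from the division of $X_i$ according to $1-R$. The parts whose entries occur in the definition of $H_t(R)$ stay where they are. We must put the other parts into the $d$ unit bins given by the zeros of $H_t(R)$. Two parts can share a unit bin if their entries in $R$ have sum at least $1$.

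If $t<s'$, the other parts are $b'_1,\dots,b'_t$ and $c'_2,\dots,c'_{d+1}$. For $k\le t$ we have $b'_k+c'_{k+1}\ge b'_{k+1}+c'_{k+1}>1$ by \eqref{eq: thresholds}, so we merge $b'_k$ with $c'_{k+1}$. This leaves $d$ parts.

If $t\ge s'$, then \eqref{eq: thresholds} allows us to merge $b'_k$ with $c'_k$ for $k\le s'$, and $a'_k$ with $b'_k$ for $s'<k\le t$. Together with $c'_{t+2},\dots,c'_{d+1}$, this again gives $d$ parts.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: light row}]
Throughout, unprimed entries belong to a cell $P$ and primed entries to a cell $R$.

\smallskip
Step 0 (selection): Order the four cells linearly by increasing $T$. Break ties by increasing smallest entry $p_n$, and then arbitrarily. Declare $P\preceq R$ if one of the following holds.
\begin{itemize}
\item[(I)] $P$ equals or precedes $R$, and $\min\{c_k,\half\}\le b'_k$ for all $k\le\tau(P)+1$.
\item[(II)] $R$ precedes $P$, and $b_l<\min\{c'_l,\half\}$ for some $l\le\tau(R)+1$.
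\end{itemize}
This relation is reflexive, since $c_k\le b_k$. If $P$ precedes $R$ and (I) fails, then $R\preceq P$ by (II). So Lemma \ref{lem: select} applies and provides cells $Q_1,Q_2,P_1,P_2$. Put
\[t=\min\{T(Q_1),T(Q_2)\}.\]
One row consists of light cells, so $t\le d$ and $t\le\tau(Q_i)$ for $i=1,2$. By Lemma \ref{lem: row}, both $X_1$ and $X_2$ fit $1-H$, where
\[H=H_t(Q_1)\wedge H_t(Q_2).\]

Fix $j$, and write $P=P_j$, $\tau=\tau(P)$ and $s=s(P)$. We shall construct a profile $C$, depending only on $P$ and $t$, such that $Y_j$ fits $C$ and $C\le H_t(R)$ for both $R\in\{Q_1,Q_2\}$. Then $Y_j$ fits $H$, and the proposition follows from Lemma \ref{lem: profile}.

\smallskip
Step 1 (small entries): We claim that
\begin{equation}\label{eq: small}
s\le t,\qquad c_1\le\half,\qquad b_k\le\half\ \text{ for } t<k\le\tau.
\end{equation}
Take $R\in\{Q_1,Q_2\}$ with $T(R)=t$. If $P\preceq R$ by (I), then $T(P)\le t\le d$. So $s=0$, $\tau\le t$ and $b_1+c_1\le1$, which gives \eqref{eq: small}. If $P\preceq R$ by (II), then $b_{t+1}\le b_l<\half$. This gives the last two assertions, and the first one follows from \eqref{eq: halves}.

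\smallskip
Step 2 (merging): Start from the division of $Y_j$ according to $P$, and fill $d+t$ unit bins as follows, each pair of braces being one bin:
\[
\begin{array}{ll}
\{a_k\},\ \{b_k\} & \text{for } k\le s,\\
\{a_k\},\ \{b_k,c_k\} & \text{for } s<k\le t,\\
\{a_k\} & \text{for } t<k\le\tau,\\
\{a_k,b_k\} & \text{for } \max\{t,\tau\}<k\le d.
\end{array}
\]
If $\tau<t$, in which case $s=0$, we replace the two bins with $k=t$ by $\{a_t,b_t\}$ and $\{c_t,c_{t+1}\}$. All these bins have weight at most $1$ by \eqref{eq: thresholds} and \eqref{eq: small}. The parts left over are
\begin{equation}\label{eq: left1}
c_{k+1}\quad (\max\{t,\tau\}<k\le d)
\end{equation}
and, only when $\tau\ge t$, also
\begin{equation}\label{eq: left2}
b_k,\ c_k\quad (t<k\le\tau),\qquad c_{\tau+1},\qquad c_1,\dots,c_s.
\end{equation}
Let $C$ consist of $d+t$ ones and these leftover entries. Then $Y_j$ fits $C$.

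\smallskip
Step 3 (comparison): Let $R\in\{Q_1,Q_2\}$ and $s'=s(R)$. We claim that
\begin{itemize}
\item[(a)] $c_k\le b'_k$ for $k\le\tau+1$;
\item[(b)] $b_k\le a'_k$ for $t<k\le\tau$;
\item[(c)] if $\tau=d$, then $(c_1,\dots,c_s,c_{d+1})\le(\rho_1,\dots,\rho_{t+1})$.
\end{itemize}

These statements imply $C\le H_t(R)$. Indeed, send the ones to the ones. Send each entry $c_{k+1}$ in \eqref{eq: left1} to $a'_k$, which is possible because $c_{k+1}\le c_1\le b'_1\le a'_k$ by (a). In \eqref{eq: left2}, send $b_k$ to $a'_k$ and $c_k$ to $b'_k$ for $t<k\le\tau$. If $t\le\tau<d$, then $s=0$, and the last entry $c_{\tau+1}$ goes to $b'_{\tau+1}$. If $\tau=d$, the remaining entries are handled by (c).

It remains to prove (a)--(c). There are two cases.

\smallskip
Case (i): $P\preceq R$ by (I). Then (a) holds because $c_k\le\half$. Since $\tau\le\tau(R)$, we have $a'_k>\half$ for $k\le\tau$, and (b) follows from \eqref{eq: small}.

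For (c), assume $\tau=d$. Then $T(P)=d+s$ and $T(R)=d+s'$ with $s\le s'$, and all the $a'_k$ exceed $\half$. For $k\le s$ we have $k\le\min\{t,s'\}$, so $c_k\le a'_k=\rho_k$. The entry $c_{d+1}$ is placed as follows.
\begin{itemize}
\item If $t<s'$, then $c_{d+1}\le b'_{d+1}=c'_1=\rho_{t+1}$ by (a).
\item If $s<s'\le t$, then $c_{d+1}\le a'_{s+1}=\rho_{s+1}$.
\item If $s=s'\le t$, then $T(P)=T(R)$, and our rule for ties gives $c_{d+1}\le c'_{d+1}\le c'_{s+1}=\rho_{s+1}$.
\end{itemize}

\smallskip
Case (ii): $P\preceq R$ by (II), with index $l$. Then
\begin{equation}\label{eq: below}
c_1\le b_l<c'_l\le c'_1=b'_{d+1},
\end{equation}
which gives (a). For (b), let $t<k\le\tau$. If $k\ge l$, then $b_k\le b_l<c'_l\le a'_k$. If $k<l$, then $k\le\tau(R)$, so $b_k\le\half<a'_k$ by \eqref{eq: small} and \eqref{eq: halves}.

Finally, $b_l<\half$ forces $l\ge s+1$ by \eqref{eq: halves}. So for $k\le s+1\le t+1$, we get $\rho_k\ge c'_k\ge c'_l>c_1$ from \eqref{eq: below}. This proves (c), and with it the proposition.
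\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: upper}]
First let $n=3d+1$ with $d\ge1$. If neither Proposition \ref{prop: central} nor Proposition \ref{prop: light row} applies, then both cells of some column are heavy. Exchange $(X_1,X_2)$ with $(Y_1,Y_2)$, keeping the same packings. This transposes the array and replaces each profile $P$ by a profile that is at most $1-P$. By \eqref{eq: reflect}, the heavy column becomes a light row, and Proposition \ref{prop: light row} applies. Hence $m(3d+1,2)\le 4d+1$.

For arbitrary $n\ge2$, put $d=\lfloor (n+1)/3\rfloor\ge1$. Then $n\le 3d+1$, and Lemma \ref{lem: pad} gives
\[m(n,2)\le (4d+1)-(3d+1-n)=n+d=\left\lfloor\frac{4n+1}{3}\right\rfloor.\qedhere\]
\end{proof}

We turn to the lower bound. The graphs below have the same shape as the example of Ngo and Vu \cite{NV03}: one endpoint of the edges $Y_1$ needs them spread over many colors, and the other needs them concentrated in few.

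\begin{lemma}\label{lem: gadget}
Let $f$ be an integer with $1\le f<n/2$. Let $Y$ be a multiset that can be packed into $n$ bins of capacity $f/n$, and also into $f$ unit bins. If $q\ge 0$ and $m(n,2)\le n+q$, then $Y$ can be packed into $q$ unit bins together with $f$ bins of capacity $f/n$.
\end{lemma}
\begin{proof}
Let $X_1$ consist of $n$ weights $1-f/n$ and $X_2$ of $n-f$ weights $1$, and let $Y_1=Y$ and $Y_2=\emptyset$. Then $\bp(G)\le n$, so Lemma \ref{lem: profile} gives a profile $H$ of length $n+q$. As $1-f/n>\half$, the weights of $X_1$ lie in distinct parts, so at least $n$ entries of $H$ are at most $f/n$. Because of $X_2$, at least $n-f$ entries are zero. Since $Y$ fits $H$, the assertion follows.
\end{proof}

\begin{remark}
For odd $n\ge3$, take $f=(n-1)/2$ and let $Y$ consist of $nf$ weights $1/n$. Comparing total weights gives $q\ge (n^2-1)/(4n)$, that is, $q\ge\lceil n/4\rceil$. With Lemma \ref{lem: pad} for even $n$, this recovers the lower bound in \eqref{eq: NV} for all $n\ge3$.
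\end{remark}

To gain one more color, we choose $Y$ so that the packing in Lemma \ref{lem: gadget} is possible by total weight but impossible by congruences. This is in the spirit of Marcotte's counterexample \cite{Mar86} to the integer round-up property for bin packing.

\begin{proof}[Proof of Theorem \ref{thm: lower}]
Put $u=13+116k$, so that $n=35u+1$, which is divisible by $4$. Let
\[f=\frac n2-1,\qquad \alpha=6u+1,\qquad \beta=5u-4,\qquad h=3+26k.\]
We measure weights in units of $1/n$, so the two kinds of bins have capacities $n$ and $f$. Direct computation gives
\begin{equation}\label{eq: identities}
\alpha+\beta+29h=f,\qquad 5\alpha+\beta=7\beta+29=\alpha+29u=n.
\end{equation}

Let $Y$ consist of $n$ items of size $\alpha$, $n$ items of size $\beta$ and $hn$ items of size $29$. By the first identity, $Y$ fills $n$ bins of capacity $f$ exactly, so its total size is $nf$. Now fill
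\[x=71+630k,\qquad y=55+490k,\qquad z=101+910k\]
bins of capacity $n$ according to the three expressions for $n$ in \eqref{eq: identities}, in that order. We have $5x+z=x+7y=n$ and $x+y+z=f$. So these $f$ bins use exactly $n$ items of each of the sizes $\alpha$ and $\beta$. Their total size is $nf$, so they also use exactly $hn$ items of size $29$. Thus Lemma \ref{lem: gadget} applies to $Y$.

Suppose that $m(n,2)\le 5n/4$. Then $Y$ can be packed into $n/4$ bins of capacity $n$ and $f$ bins of capacity $f$. Their total capacity is $n^2/4+f^2=nf+1$. Hence some bin has load exactly $n-1$ or $f-1$. Say that it contains $i$ items of size $\alpha$ and $j$ items of size $\beta$.

Modulo $29$ we have $u\equiv13$, and therefore
\[\alpha\equiv21,\qquad \beta\equiv3,\qquad n-1\equiv 3\cdot26,\qquad f-1\equiv3\cdot27.\]
It follows that
\begin{equation}\label{eq: congruence}
7i+j\equiv 26\ \text{ or }\ 27\pmod{29}.
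\end{equation}
On the other hand, $i\alpha+j\beta<n=5\alpha+\beta$ and $\alpha>\beta$. If $i\ge5$, this forces $(i,j)=(5,0)$, which violates \eqref{eq: congruence}. If $i=4$, then \eqref{eq: congruence} gives $j\ge27$, and if $i\le3$, it gives $i+j\ge26-6i\ge8$. In either case the load is at least $8\beta=40u-32>n$, a contradiction.
\end{proof}

For Theorem \ref{thm: path} we combine the two packings of a multiset, instead of selecting one of them. The example above shows that this cannot be done without loss. The next lemma bounds the loss by two standard tools: the linear grouping of Fernandez de la Vega and Lueker \cite{FL81}, and the rounding of a vertex of a polytope as in Karmarkar and Karp \cite{KK82}. For a profile $H$, let $N_H(x)$ be the number of its entries that are at least $x$.

\begin{lemma}\label{lem: mix}
Suppose that $Y$ fits two profiles $P$ and $P'$ of length $n$. Let $\lambda\in[0,1]$, and let $H$ be a profile with
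\[N_H(x)\ge\lambda N_P(x)+(1-\lambda)N_{P'}(x)\quad\text{for all } x\in[0,1].\]
Put $K=\lceil n^{1/3}\rceil$. Then $Y$ fits the profile obtained from $H$ by adding $10K^2$ ones.
\end{lemma}
\begin{proof}
Call an item of $Y$ \emph{small} if its weight is at most $1/K$. There are at most $nK\le K^4$ other items. Sort them decreasingly and cut the list into at most $K^2$ groups $\Gamma_1,\Gamma_2,\dots$, each having $K^2$ items except possibly the last.

The two divisions of $Y$ have $2n$ parts in all. Each part $B$ has a capacity, namely its entry in $P$ or $P'$. Let $\sigma(B)$ be the weight of its small items. Sort the parts by decreasing capacity and cut this list into at most $2K$ blocks of at most $K^2$ consecutive parts.

Put $y^0_B=\lambda$ for the parts from $P$, and $y^0_B=1-\lambda$ for those from $P'$. Consider the polytope of all $y\in[0,1]^{2n}$ that agree with $y^0$ on the linear forms
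\[\sum_B y_B\,|B\cap\Gamma_g|\ \ \text{(all $g$)},\qquad \sum_B y_B\,\sigma(B),\qquad \sum_{B\in\mathcal B}y_B\ \ \text{(all blocks $\mathcal B$)}.\]
There are at most $K^2+2K+1$ forms, so a vertex $y$ has at most that many non-integral coordinates.

For any $x$, the parts of capacity at least $x$ make up some complete blocks and a portion of one more. Hence at most $N_H(x)+K^2$ of them have $y_B=1$. Among the parts with $y_B=1$, set aside the $K^2$ of largest capacity, or all of them if there are fewer. The capacities of the rest form a profile that is at most $H$. Thus, after adding $2K^2+2K+1$ unit bins, every part with $y_B>0$ has its own bin, large enough to hold it.

We use the contents of these parts as placeholders. Counted with multiplicity, they include at least $|\Gamma_g|$ items of $\Gamma_g$. Put the items of $\Gamma_{g+1}$ in these places, and put $\Gamma_1$ into $K^2$ further unit bins.

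Finally, put the small items greedily into the spaces $\sigma(B)$ with $y_B>0$, whose sum is at least the total weight of the small items. If an item is left over, then less than $1/K$ of each space is unused. So the leftover weight is at most $2n/K\le2K^2$. It can be packed into $4K^2$ unit bins, by merging bins until any two have total weight above $1$. Altogether we have added at most $7K^2+2K+1\le10K^2$ unit bins.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: path}]
By symmetry, assume $Y_2=\emptyset$. There are profiles $P,P'$ of length $n$ such that $Y_1$ fits both, $X_1$ fits $1-P$, and $X_2$ fits $1-P'$. Put
\[D=\max_{x\in[0,1]}\bigl(N_P(x)-N_{P'}(x)\bigr),\qquad D'=\max_{x\in[0,1]}\bigl(N_{P'}(x)-N_P(x)\bigr).\]
Taking $x=0$ shows that $D,D'\ge0$. If the maxima are attained at $x$ and $x'$, then
\[D+D'=\bigl(N_P(x)-N_P(x')\bigr)+\bigl(N_{P'}(x')-N_{P'}(x)\bigr)\le n,\]
because both brackets are at most $n$ and, by monotonicity, one is nonpositive. Choose $\lambda\in[0,1]$ with $\lambda D=(1-\lambda)D'$. This common value is $\lambda(1-\lambda)(D+D')\le n/4$, and so
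\[\lambda N_P+(1-\lambda)N_{P'}\le\min\{N_P,N_{P'}\}+\frac n4=N_{P\wedge P'}+\frac n4 .\]

By Lemma \ref{lem: mix}, $Y_1$ fits the profile obtained from $P\wedge P'$ by adding $\lceil n/4\rceil+10\lceil n^{1/3}\rceil^2$ ones. Both $X_1$ and $X_2$ fit $1-(P\wedge P')$, so the theorem follows from Lemma \ref{lem: profile}.
\end{proof}

\section{Some Open Problems}\label{sec: open}
By Theorems \ref{thm: upper} and \ref{thm: lower}, neither bound in \eqref{eq: NV} gives $m(n,2)$ for all $n$. The first undetermined value is $m(8,2)\in\{10,11\}$. The main remaining question for $r=2$ concerns the leading constant.

\begin{problem}
Is $m(n,2)=(5/4+o(1))n$? If so, is $m(n,2)-5n/4$ bounded?
\end{problem}

By Theorem \ref{thm: path}, a family of graphs with a larger leading constant must have edges between all four input--output pairs.

Our method is special to $r=2$, where a coloring is governed by a single profile. For larger $r$, the bound of \cite{GK26} gives $m(n,r)\le\lfloor 2n(1-2^{-r})\rfloor$ once $n$ is large enough. As far as we know, this inequality and the Chung--Ross conjecture both remain open for general $n$. The next case is the following.

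\begin{problem}
Is $m(n,3)\le\lfloor 7n/4\rfloor$ for every $n$?
\end{problem}

\end{document}
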